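\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Cr}{\mathscr{C}_r}
\newcommand{\F}{\mathscr{F}}
\newcommand{\dd}{\mathrm{d}}

\title{\textbf{\Large A Short Proof of Existence and Uniqueness for a\\ Reflected Moving Boundary Problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hambly and Kalsi showed that two reflected SPDEs, driven by space-time white noise and coupled through a moving interface, have a unique solution up to a blow-up time. We give a short, self-contained proof which covers finite and semi-infinite spatial intervals at once. One application of the maximum principle shows that the solution of the underlying obstacle problem is a Lipschitz function of the obstacle. The same bound gives existence, because a penalised solution is the exact solution for a nearby obstacle. A single convolution inequality controls the drift, the boundary motion and the noise. As a by-product, we show that on finite intervals the solution never blows up, even when the boundary speed is unbounded.
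\end{abstract}

\section{Introduction}

Two populations competing across an interface, such as the buy and sell orders in a limit order book, can be described by two non-negative densities and a point which separates them. In the model of Hambly and Kalsi \cite{HK}, the densities $u^1$ and $u^2$ live to the left and to the right of a point $p(t)$, and each solves a reflected stochastic heat equation. The profiles seen from the interface, $v^1(t,x)=u^1(t,p(t)-x)$ and $v^2(t,x)=u^2(t,p(t)+x)$, satisfy
\begin{equation}\label{system}
\begin{split}
\frac{\partial v^i}{\partial t}&=\Delta v^i+(-1)^ip'(t)\frac{\partial v^i}{\partial x}+f_i(x,v^i)+\sigma_i(x,v^i)\dot W^i+\eta^i,\qquad i=1,2,\\
p'(t)&=h(v^1(t,\cdot),v^2(t,\cdot)),
\end{split}
\end{equation}
on $(0,1)$ or on $(0,\infty)$, with Dirichlet conditions. The $\dot W^i$ are space-time white noises, and the measure $\eta^i$ acts on the zero set of $v^i$ to keep it non-negative. The main results of \cite{HK}, Theorem 3.9 for $(0,1)$ and Theorem 4.3 for $(0,\infty)$, state that there is a unique maximal solution, and that its lifetime is positive and equal to the blow-up time of its norm. Our aim is to give a simpler proof of both theorems.

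\subsection{Reflected SPDEs and Obstacle Problems in the Literature}

Nualart and Pardoux \cite{NP} solved the reflected heat equation with additive noise on $(0,1)$ by reducing it to a deterministic obstacle problem. Solutions for multiplicative noise were constructed in \cite{DMP}, and in \cite{Otobe} on the real line. Xu and Zhang \cite{XZ} obtained uniqueness on $(0,1)$, together with a Picard scheme, from the Lipschitz dependence of the deterministic solution on its obstacle.

Hambly and Kalsi apply this scheme after truncating the transport term, and most of their work goes into its two inputs. The first is the obstacle problem, which is quoted from \cite{NP} on $(0,1)$ and solved in \cite[Appendix B]{HK} on $(0,\infty)$. There, one energy estimate shows that the penalised solutions are monotone and a second gives the Lipschitz bound. Continuity of the limit is obtained by smoothing the obstacle, differentiating the equation and applying a Feynman--Kac formula. Uniqueness needs a third energy estimate, with a double mollification. The second input is a supremum bound for the stochastic convolution. It is derived from estimates on heat kernel increments \cite[Appendix A]{HK} and two continuity criteria of Kolmogorov type. Later papers, such as \cite{HK2,WZ,SZZ}, build on the obstacle theory of \cite{NP} or \cite{HK}.

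\subsection{Main Results and Contributions}

Theorem \ref{main} contains both theorems of \cite{HK}, under slightly weaker hypotheses. We keep the outer scheme of \cite{XZ,HK}, namely subtracting the unreflected solution, truncating and iterating, and we replace both inputs.

The main change is that we prove the Lipschitz bound first, for arbitrary weak solutions of the obstacle problem. Where one solution exceeds another by more than the distance between the obstacles, it is not being reflected, so the maximum principle applies. Uniqueness is a special case. The penalised solutions are exact solutions for obstacles which converge uniformly, so the same bound shows that they form a Cauchy sequence. Thus no energy estimate, monotone limit or regularity argument is needed. For the second input, every term of the mild formulation is written as a convolution and bounded by the same H\"older inequality, with no estimates on kernel increments.

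The individual tools are known. Comparing obstacle problems by the maximum principle is a classical idea. The resolvent form of the penalised equation comes from work of Robin, and of Stettner and Zabczyk, on optimal stopping; see \cite[Section 2]{PS}. Bounding a penalised solution below by a linear equation, and regarding it as a reflected solution with a modified barrier, are devices from the theory of backward SDEs \cite{EKPPQ,LX}. For the noise we use the factorisation method of \cite{DKZ}, which is applied to reflected equations on $(0,1)$ in \cite{SZZ}. Our contribution is to combine them into a short proof. We assume no result on obstacle problems or reflected equations, only basic properties of the heat kernel and of the stochastic integral \cite{Walsh}.

Global existence is proved in \cite{HK} for bounded $h$. We recover this, and show that on finite intervals the assumption can be dropped. The separate results of \cite{HK} on H\"older continuity are not considered here.

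Section 2 solves the obstacle problem. Section 3 proves the main theorem and then turns to global existence. The convolution inequality is proved in the appendix.

\section{The Deterministic Obstacle Problem}

\subsection{Formulation of the Obstacle Problem}

Throughout, either $D=(0,1)$ and $r=0$, or $D=(0,\infty)$ and $r\in\R$ is arbitrary. We write $L=\partial_t-\Delta$ and $\langle g_1,g_2\rangle=\int_Dg_1g_2\,\dd x$. A \emph{test function} is an element of $C_c^{1,2}([0,\infty)\times\bar D)$ which vanishes for $x\in\partial D$. Set
\[
\rho(t,x)=e^{rx+r^2t},\qquad
\|g\|_t=\sup_{s\le t,\;x\in D}\frac{|g(s,x)|}{\rho(s,x)},\qquad
\|g\|_{8,t}^8=\int_0^t\!\int_D|e^{-rx}g(s,x)|^8\,\dd x\,\dd s .
\]
The norm $\|\cdot\|_t$ is equivalent to the one in \cite{HK}. The factor $e^{r^2t}$ is included so that $L\rho=0$.

\begin{defn}
We denote by $\U$ the space of functions $g$ on $[0,\infty)\times\bar D$ which vanish for $t=0$ and for $x\in\partial D$, and for which $g/\rho$ is bounded and uniformly continuous on $[0,T]\times\bar D$ for every $T$. It is complete for the family of seminorms $\|\cdot\|_T$.
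\end{defn}

\begin{defn}
Let $\psi$ be continuous on $[0,T]\times\bar D$, with $\|\psi\|_T<\infty$. A continuous function $z$ on this set solves the obstacle problem for $\psi$ on $[0,T]$ if:
\begin{enumerate}[(i)]
\item $\|z\|_T<\infty$, $z\ge\psi$, and $z$ vanishes for $t=0$ and for $x\in\partial D$;
\item the distribution $\eta=Lz$ on $(0,T)\times D$ is a non-negative measure which vanishes on $\{z>\psi\}$.
\end{enumerate}
\end{defn}

\begin{thm}\label{obstacle}
\begin{enumerate}[(a)]
\item If $z_1,z_2$ solve the obstacle problems for $\psi_1,\psi_2$ on $[0,T]$, then
\[
\|z_1-z_2\|_T\le\|\psi_1-\psi_2\|_T .
\]
\item Let $\psi$ be continuous on $[0,\infty)\times\bar D$, with $\psi^+\in\U$ and $\|\psi\|_T<\infty$ for all $T$. Then there is $z\in\U$ which solves the obstacle problem for $\psi$ on every $[0,T]$.
\item For this $z$, every test function $\varphi$ is integrable with respect to $\eta=Lz$, and for all $t\geq 0$,
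\begin{equation}\label{zweak}
\langle z(t),\varphi(t)\rangle=\int_0^t\langle z,\partial_s\varphi+\Delta\varphi\rangle\,\dd s+\int_{(0,t]\times D}\varphi\,\dd\eta .
\end{equation}
\end{enumerate}
\end{thm}

\subsection{The Lipschitz Bound}

We need the weak maximum principle for functions which are only continuous.

\begin{lem}\label{max}
Let $O\subset\R$ be an open interval and let $F$ be continuous on $[0,T]\times\bar O$, with $F\le Ce^{k|x|}$ for some $C,k\ge0$. Suppose that $F\le0$ for $t=0$ and for $x\in\partial O$, and that $LF\le0$ in the sense of distributions on $V=\{F>0\}\cap((0,T)\times O)$. Then $F\le0$.
\end{lem}

\begin{proof}
Take $\lambda>k$ and let $B(t,x)=e^{\lambda^2t}\cosh(\lambda x)/(T-t)$, so that $LB=B/(T-t)>0$. Suppose that $F$ is positive somewhere. Then so is $F-\epsilon B$, for small $\epsilon>0$. By the boundary conditions and the growth of $B$, the set $K=\{t<T,\ F\ge\epsilon B\}$ is a compact subset of $V$, and $F-\epsilon B=0$ on $\partial K$.

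The space-time mollifications $F_\delta$ of $F$ converge uniformly on $K$. For small $\delta$ they satisfy $LF_\delta\le0$ on $K$, and $F_\delta-\epsilon B$ attains its maximum over $K$ at an interior point. At that point $L(F_\delta-\epsilon B)\ge0$, which contradicts $LF_\delta\le0<\epsilon LB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstacle}(a)]
Let $m=\|\psi_1-\psi_2\|_T$ and $F=z_1-z_2-m\rho$. On $\{F>0\}$,
\[
z_1>z_2+m\rho\ge\psi_2+m\rho\ge\psi_1 .
\]
On this set we therefore have $Lz_1=0$, and so $LF=-Lz_2\le0$. Lemma \ref{max} gives $z_1-z_2\le m\rho$. Exchanging the indices completes the proof.
\end{proof}

\subsection{Existence}

Let $\Gamma(t,x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ for $t>0$, and $\Gamma=0$ for $t\le0$. Let $G(t,x,y)$ be the Dirichlet heat kernel of $D$ and $P_t$ its semigroup. Since $0\le G(t,x,y)\le\Gamma(t,x-y)$, we have
\begin{equation}\label{rho}
P_s[\rho(t-s,\cdot)]\le\rho(t,\cdot).
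\end{equation}
For $g$ on $[0,\infty)\times D$, let $g^o$ and $g^e$ be the extensions to $\R^2$ which vanish for $t<0$ and are respectively odd and even about each endpoint of $D$. With $*$ denoting convolution on $\R^2$, the method of images gives
\begin{equation}\label{images}
\begin{split}
\Gamma*g^o(t,x)&=\int_0^t\!\int_DG(t-s,x,y)g(s,y)\,\dd y\,\dd s,\\
\partial_x\Gamma*g^e(t,x)&=-\int_0^t\!\int_D\partial_yG(t-s,x,y)g(s,y)\,\dd y\,\dd s .
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{obstacle}(b)]
For $g\in\U$ define
\[
R_ng(t)=\int_0^tne^{-ns}P_s[g(t-s)]\,\dd s,\qquad\text{that is,}\qquad R_ng=(ne^{-nt}\Gamma)*g^o .
\]
The operator $R_n$ preserves order, satisfies $(L+n)R_ng=ng$, and maps $\U$ into itself by Lemma \ref{conv}. By \eqref{rho}, $\|R_ng\|_T\le(1-e^{-nT})\|g\|_T$.

It is also an approximate identity. Indeed, $e^{-r|x|}g^o$ is bounded and uniformly continuous on $(-\infty,T]\times\R$. Hence
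\[
\omega(s,y)=\sup_{0\le t\le T,\;x\in D}e^{-rx}|g^o(t-s,x-y)-g(t,x)|,\qquad s\ge0,
\]
is at most $Ce^{|r||y|}$ and tends to zero as $(s,y)\to0$. By scaling and dominated convergence,
\begin{equation}\label{approx}
\|R_ng-g\|_T\le\int_0^\infty\!\!\int_\R e^{-s}\Gamma(s,y)\,\omega(s/n,y/\sqrt n)\,\dd y\,\dd s\longrightarrow0 .
\end{equation}

The map $z\mapsto R_n(z\vee\psi^+)$ is a strict contraction of $\U$ in every seminorm, so its iterates converge to a fixed point $z_n\in\U$. This satisfies
\[
z_n\ge R_n\psi^+\ge0,\qquad Lz_n=n(\psi^+-z_n)^+=n(\psi-z_n)^+ .
\]
Thus $z_n$ solves the obstacle problem for $\psi_n=\psi\wedge z_n$ exactly. Moreover,
\[
0\le\psi-\psi_n=(\psi-z_n)^+\le|\psi^+-R_n\psi^+|,
\]
so $\|\psi-\psi_n\|_T\to0$ by \eqref{approx}. By part (a), $(z_n)$ is a Cauchy sequence in $\U$.

Its limit $z$ satisfies $z\ge\psi$. The distribution $Lz=\lim Lz_n$ is non-negative, and hence is a Radon measure. On a compact subset of $\{z>\psi\}$ we have $z_n>\psi$, and so $Lz_n=0$, for all large $n$. Therefore $Lz$ vanishes on $\{z>\psi\}$.
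\end{proof}

\begin{proof}[Proof of Theorem \ref{obstacle}(c)]
Let $\zeta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Fix $t>0$ and set
\[
\chi_\epsilon(x)=\zeta(\operatorname{dist}(x,\partial D)/\epsilon),\qquad
\varphi_\epsilon(s,x)=\varphi(s,x)\,\chi_\epsilon(x)\,\zeta(s/\epsilon)\,\zeta(2+(t-s)/\epsilon).
\]
For small $\epsilon$ we have $\varphi_\epsilon\in C_c^{1,2}((0,\infty)\times D)$, so $\int\varphi_\epsilon\,\dd\eta=-\iint z\,(\partial_s+\Delta)\varphi_\epsilon$. Since $\varphi$ vanishes on $\partial D$, the function $2\chi_\epsilon'\partial_x\varphi+\chi_\epsilon''\varphi$ is $O(1/\epsilon)$. It is supported within distance $2\epsilon$ of $\partial D$, where $z=o(1)$, so its contribution tends to zero. The derivatives of the time cut-offs give the values at times $0$ and $t$ in the limit. Hence
\[
\int\varphi_\epsilon\,\dd\eta\longrightarrow\langle z(t),\varphi(t)\rangle-\int_0^t\langle z,\partial_s\varphi+\Delta\varphi\rangle\,\dd s .
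\]
By Fatou's lemma, with $t$ large, non-negative test functions are $\eta$-integrable. Every test function is bounded in modulus by a non-negative one, so dominated convergence gives \eqref{zweak}.
\end{proof}

\section{The Moving Boundary Problem on Finite and Semi-Infinite Intervals}

\subsection{Formulation in the Relative Frame}

Let $(\Omega,\F,\F_t,\mathbb P)$ be a complete filtered probability space carrying a white noise $\dot W$ on $[0,\infty)\times\R$ which is an $\F_t$-martingale measure. Let $W^1=W$, and let $W^2$ be its image under $x\mapsto-x$. Write $\Cr$ for the space of continuous functions $g$ on $\bar D$ which vanish on $\partial D$ and have $\|g\|_{\Cr}=\sup_xe^{-rx}|g(x)|<\infty$. The norm of a pair is the sum of the norms of its components.

The initial data are $p_0\in\R$ and a non-negative pair $v_0\in\Cr^2$. The functions $f_i,\sigma_i$ on $D\times[0,\infty)$ are measurable, and for some constant $C$ and some $\ell\in L^8(D)$ we assume:
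\begin{enumerate}[(I)]
\item $|f_i(x,u)-f_i(x,\bar u)|\le C|u-\bar u|$ and $|f_i(x,0)|\le Ce^{rx}$;
\item $|\sigma_i(x,u)-\sigma_i(x,\bar u)|\le\ell(x)|u-\bar u|$ and $|\sigma_i(x,0)|\le\ell(x)e^{rx}$;
\item $h:\Cr^2\to\R$ is Lipschitz on bounded sets.
\end{enumerate}
In \cite{HK}, $h$ is globally Lipschitz, $\ell$ is constant when $D=(0,1)$, and $\ell(x)=Ce^{-\delta x}$ with $\delta>0$ when $D=(0,\infty)$.

As in \cite{HK}, solutions are defined in the relative frame. The profiles $u^i$ and their reflection measures are recovered by the changes of variable $x\mapsto p(t)\mp x$. A random measure is called adapted if its restriction to $(0,t]\times D$ is $\F_t$-measurable for each $t$.

\begin{defn}\label{solution}
Let $\theta$ be a stopping time. An adapted triple $(v,\eta,p)$, with $v=(v^1,v^2)$ and $\eta=(\eta^1,\eta^2)$, is a solution on $[0,\theta]$ if each of the following holds almost surely, for $i=1,2$ and all finite $t\le\theta$.
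\begin{enumerate}[(i)]
\item On $[0,t]\times\bar D$, $v^i$ is continuous and non-negative, and vanishes for $x\in\partial D$. Also $v^i(0)=v_0^i$ and $\|v^i\|_t<\infty$.
\item $\eta^i$ is a non-negative measure on $(0,\infty)\times D$, and $\int_{(0,t]\times D}v^i\,\dd\eta^i=0$.
\item $p(t)=p_0+\int_0^th(v(s))\,\dd s$.
\item For any given test function $\varphi$,
\begin{equation}\label{weak}
\begin{split}
\langle v^i(t),\varphi(t)\rangle={}&\langle v_0^i,\varphi(0)\rangle+\int_0^t\Big(\langle v^i,\partial_s\varphi+\Delta\varphi\rangle+\langle a,\varphi\rangle-\langle b,\partial_x\varphi\rangle\Big)\dd s\\
&+\int_0^t\!\int_Dc\,\varphi\,W^i(\dd x,\dd s)+\int_{(0,t]\times D}\varphi\,\dd\eta^i,
\end{split}
\end{equation}
where $a=f_i(\cdot,v^i)$, $b=(-1)^ih(v)v^i$ and $c=\sigma_i(\cdot,v^i)$.
\end{enumerate}
A local solution with lifetime $\tau$ is a solution on each $[0,\tau_n]$, for some stopping times $\tau_n\uparrow\tau$, with the convention that $v=\infty$ and $\eta=0$ from time $\tau$ on. It is maximal if it has no proper extension.
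\end{defn}

\subsection{Existence and Uniqueness}

\begin{thm}\label{main}
Under (I)--(III) there is a unique maximal solution, and every local solution is a restriction of it. Almost surely its lifetime $\tau$ is positive, and $\|v\|_t\uparrow\infty$ as $t\uparrow\tau$ if $\tau<\infty$. In particular,
\[
\tau=\sup_{M>0}\,\inf\{t\ge0:\|v^1\|_t+\|v^2\|_t\ge M\}.
\]
The process $h(v(t))$ is adapted and continuous on $(0,\tau)$, so $p'=h(v)$ there. This extends to $t=0$ if $e^{-rx}v_0$ is uniformly continuous, which is always the case when $D=(0,1)$.
\end{thm}

\begin{rem}
For general data on $(0,\infty)$, the equation for $p$ can hold at $t=0$ only in its integrated form. Take $r=0$, $v_0^1(x)=\sin^2(x^2)$ and $h(v)=\limsup_{x\to\infty}v^1(x)$. The proof shows that $v(t)-P_tv_0\to0$ uniformly as $t\downarrow0$. So $h(v(t))\to1/2$, whereas $h(v_0)=1$.
\end{rem}

We begin with the noise term. We use the stochastic Fubini theorem in the following form \cite[Chapter 4]{DZ}. If $(\Phi_\xi)$ is a jointly measurable family of predictable integrands with $\int(\E\iint\Phi_\xi^2)^{1/2}\,\dd\xi<\infty$, then integration in $\xi$ commutes with the stochastic integral.

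\begin{prop}\label{noise}
Let $c$ be predictable, with $\E\|c\|_{8,T}^8<\infty$ for all $T$. Then
\[
J^ic(t,x)=\int_0^t\!\int_DG(t-s,x,y)c(s,y)\,W^i(\dd y,\dd s)
\]
has a version with paths in a separable subspace of $\U$, and $\E\|J^ic\|_t^8\le C_T\,\E\|c\|_{8,t}^8$ for $t\le T$.
\end{prop}

\begin{proof}
Let $Y$ be a jointly measurable version of
\[
Y(t,x)=\int_0^t\!\int_D(t-s)^{-1/5}G(t-s,x,y)c(s,y)\,W^i(\dd y,\dd s).
\]
Extend $c$ by zero. For $t\le T$, Burkholder's inequality gives
\[
\E|e^{-rx}Y(t,x)|^8\le C\,\E\Big[\big(\kappa*(e^{-r\,\cdot}c)^2\big)(t,x)^4\Big],\qquad
\kappa(t,x)=t^{-2/5}e^{2|r||x|}\Gamma(t,x)^2\mathbf 1_{\{0<t\le T\}} .
\]
Since $\int\kappa(t,x)\,\dd x\le C_Tt^{-9/10}$, the kernel $\kappa$ is integrable. By Young's inequality in $L^4$, $Y$ is defined almost everywhere and $\E\|Y\|_{8,t}^8\le C_T\,\E\|c\|_{8,t}^8$.

The semigroup property, the identity $\int_s^t(t-u)^{-4/5}(u-s)^{-1/5}\dd u=\pi/\sin(\pi/5)$ and the stochastic Fubini theorem give, for each $(t,x)$, almost surely,
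\[
J^ic(t,x)=\frac{\sin(\pi/5)}{\pi}\,\big((t^{-4/5}\Gamma)*Y^o\big)(t,x).
\]
The integrability condition here follows from Lemma \ref{conv} with $g=(\E Y^2)^{1/2}$. The same lemma with $g=Y$ gives the estimate. It also shows that the right-hand side is the image of $Y$ under a continuous linear map into $\U$ from the separable space defined by the seminorms $\|\cdot\|_{8,T}$.
\end{proof}

Let $w_0(t)=P_tv_0$. Each $w_0^i$ is continuous, and $0\le w_0^i\le\|v_0^i\|_{\Cr}\,\rho$ by \eqref{rho}. Differentiating the Gaussian kernel shows that $w_0^i/\rho$ is Lipschitz on $[\epsilon,T]\times\bar D$ for $0<\epsilon<T$.

Let $c$ be as above, and let $a,b$ be measurable with $\|a\|_T+\|b\|_T<\infty$ for all $T$. Then the mild solution
\begin{equation}\label{mild}
w_0^i+\Gamma*a^o+\partial_x\Gamma*b^e+J^ic
\end{equation}
satisfies \eqref{weak} with these $a,b,c$ and with $\eta^i=0$. This is the usual passage from mild to weak solutions. For a test function $\varphi$, integration by parts gives
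\[
P_{t-s}\varphi(t)=\varphi(s)+\int_s^tP_{u-s}(\partial_u\varphi+\Delta\varphi)(u)\,\dd u .
\]
Pair this identity with $v_0^i$ at $s=0$, integrate it against $a\,\dd y\,\dd s$ and $c\,W^i(\dd y,\dd s)$, and integrate its spatial derivative against $-b\,\dd y\,\dd s$. By \eqref{images} and the ordinary and stochastic Fubini theorems, the sum is \eqref{weak}. The interchanges are justified by Proposition \ref{noise} and the bound $\int_D|\partial_yG(u,x,y)|\,\dd x\le Cu^{-1/2}$.

We now truncate. Fix $M>0$ and a stopping time $\theta$. For a pair $v$ which is adapted, continuous and non-negative up to $\theta$, define
\begin{gather*}
I_\theta^i(v)=\Gamma*a^o+\partial_x\Gamma*b^e+J^ic,\\
(a,b,c)=\mathbf 1_{[0,\theta]}\Big(f_i(\cdot,v^i),\ (-1)^ih(v\wedge M\rho)\,(v^i\wedge M\rho),\ \sigma_i(\cdot,v^i)\Big),
\end{gather*}
where minima are taken componentwise. Let $v,\bar v$ be two such pairs, whose norms $\|\cdot\|_{T\wedge\theta}$ lie in $L^8(\Omega)$ for all $T$. By (I)--(III), for $t\le T$,
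\[
\|a-\bar a\|_t+\|b-\bar b\|_t\le C_{M,T}\|v-\bar v\|_{t\wedge\theta},\qquad
\|c-\bar c\|_{8,t}^8\le C_T\|\ell\|_{L^8}^8\int_0^t\|v-\bar v\|_{s\wedge\theta}^8\,\dd s .
\]
Lemma \ref{conv}, Proposition \ref{noise} and the bounds on $f_i(x,0)$ and $\sigma_i(x,0)$ now show that $I_\theta(v)\in\U^2$, that $\E\|I_\theta(v)\|_T^8<\infty$, and that
\begin{equation}\label{key}
\E\|I_\theta(v)-I_\theta(\bar v)\|_t^8\le C_{M,T}\int_0^t\E\|v-\bar v\|_{s\wedge\theta}^8\,\dd s,\qquad t\le T .
\end{equation}

\begin{prop}\label{unique}
Two solutions $(v,\eta,p)$ and $(\bar v,\bar\eta,\bar p)$ on $[0,\theta]$ coincide there almost surely.
\end{prop}

\begin{proof}
Both remain solutions for the filtration $\F_{t+}$. In that filtration we may stop them at $\inf\{t\le\theta:\|v\|_t+\|\bar v\|_t>M\}$ and later let $M\to\infty$. So we may assume that all components are at most $M\rho$ on $[0,\theta]$, and then the truncation has no effect.

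Let $w=w_0+I_\theta(v)$. Subtract the weak form for $w^i$ from \eqref{weak}, for a countable dense family of $\varphi\in C_c^\infty((0,\infty)\times D)$. The stochastic integrals cancel, and almost surely $L(v^i-w^i)=\eta^i$ on $(0,\theta)\times D$. Thus $v^i-w^i$ solves the obstacle problem for $-w^i$ on $[0,t\wedge\theta]$. The same holds for $\bar v$, so Theorem \ref{obstacle}(a) gives
\[
\|v-\bar v\|_{t\wedge\theta}\le2\|I_\theta(v)-I_\theta(\bar v)\|_t .
\]
By \eqref{key} and Gronwall's lemma, $v=\bar v$ on $[0,\theta]$. Parts (iii) and (iv) of Definition \ref{solution} then determine $p$ and $\eta$.
\end{proof}

\begin{prop}\label{exist}
For each $M>\|v_0\|_{\Cr}$ there is a triple $(v_M,\eta_M,p_M)$, with $v_M-w_0\in\U^2$ and $t\mapsto\|v_M\|_t$ continuous, which is a solution on $[0,\tau_M]$, where
\[
\tau_M=\inf\{t\ge0:\|v_M\|_t\ge M\}>0 .
\]
\end{prop}

\begin{proof}
For $g\in\U^2$ let $\psi^i=-(w_0^i+g^i)$. The function $(\psi^i)^+/\rho$ is uniformly continuous on $[\epsilon,T]\times\bar D$. Since $w_0^i\ge0$, it is at most $\|g\|_\epsilon$ for $t\le\epsilon$, and $\|g\|_\epsilon\to0$ as $\epsilon\to0$. Hence $(\psi^i)^+\in\U$, and Theorem \ref{obstacle}(b) provides a solution $z^i\in\U$ for the obstacle $\psi^i$. Put $S(g)=w_0+g+z$. Then $S(g)\ge0$, and by Theorem \ref{obstacle}(a),
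\[
S(0)=w_0,\qquad\|S(g)-S(\bar g)\|_t\le2\|g-\bar g\|_t .
\]

Define $v_{(0)}=w_0$ and $v_{(n+1)}=S(I_\infty(v_{(n)}))$. By induction, $v_{(n)}-w_0$ is adapted and has paths in a separable subset of $\U^2$. Indeed, the stochastic convolutions have these properties, and every other operation is continuous for each seminorm $\|\cdot\|_t$. Separability ensures that the point values generate the Borel sets, so that continuous functionals such as $h$ preserve adaptedness.

Iterating \eqref{key} gives
\[
\E\|v_{(n+1)}-v_{(n)}\|_T^8\le\frac{(2^8C_{M,T}T)^n}{n!}\,2^8\,\E\|I_\infty(w_0)\|_T^8 .
\]
So the iterates converge in every seminorm, almost surely and in $L^8(\Omega)$. By \eqref{key} again, the limit satisfies $v_M=S(I_\infty(v_M))$. Let $\eta_M^i=Lz^i$ be the corresponding measures. They vanish on $\{v_M^i>0\}$, and they are adapted by \eqref{zweak}. Adding \eqref{zweak} to the weak form of \eqref{mild} gives \eqref{weak} with the truncated coefficient $b$. Define $p_M$ by Definition \ref{solution}(iii).

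The function $t\mapsto\|v_M\|_t$ is continuous for $t>0$, because $v_M/\rho$ is uniformly continuous on each $[\epsilon,T]\times\bar D$. It is continuous at $0$ because
\[
\|v_0\|_{\Cr}\le\|v_M\|_t\le\|v_0\|_{\Cr}+\|v_M-w_0\|_t .
\]
Hence $\tau_M$ is a positive stopping time, and the truncation has no effect on $[0,\tau_M]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N>M>\|v_0\|_{\Cr}$ be integers. By Proposition \ref{unique}, the solutions with indices $M$ and $N$ agree on $[0,\tau_M\wedge\tau_N]$. Their common norm is continuous, so it cannot reach $N$ without first reaching $M$. Thus $\tau_M\le\tau_N$, with strict inequality if $\tau_M<\infty$. The solutions therefore define a local solution $(v,\eta,p)$ with lifetime $\tau=\sup_M\tau_M>0$. If $\tau<\infty$, then $\|v\|_{\tau_M}=M$ for every $M$, which is the asserted blow-up.

Any other local solution, with lifetime $\bar\tau$, agrees with this one before $\tau\wedge\bar\tau$, again by Proposition \ref{unique}. Its norm is finite at all times before $\bar\tau$, so $\bar\tau\le\tau$. This proves maximality and uniqueness.

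Finally, $h(v)$ is adapted by construction, and $t\mapsto v(t)-P_tv_0$ is continuous in $\Cr^2$ on $[0,\tau)$. The map $t\mapsto P_tv_0$ is continuous in $\Cr^2$ for $t>0$, and also at $t=0$ if $e^{-rx}v_0$ is uniformly continuous. This gives the statement about $p'$.
\end{proof}

\subsection{Global Existence}

The next result is not used in the proof of Theorem \ref{main}. Its first case is \cite[Propositions 3.13 and 4.9]{HK}. The second rests on the fact that, in the fixed frame, the maximum principle does not depend on the speed of the boundary.

\begin{prop}
If $h$ is bounded, or if $r=0$, then $\tau=\infty$ almost surely. In particular, the solution on finite intervals is always global.
\end{prop}

\begin{proof}
Let $\theta=\tau_M$. It is enough to show that, with $C_T$ independent of $M$,
\begin{equation}\label{growth}
\E\|v\|_{t\wedge\theta}^8\le C_T\Big(1+\int_0^t\E\|v\|_{s\wedge\theta}^8\,\dd s\Big),\qquad t\le T,
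\end{equation}
since Gronwall's lemma then gives $\mathbb P(\tau_M\le T)=O(M^{-8})$.

Comparison with the zero solution for the obstacle $-w_0^i$ gives $\|v\|_{t\wedge\theta}\le\|v_0\|_{\Cr}+2\|I_\theta(v)\|_t$. If $h$ is bounded, the coefficients $a,b,c$ in $I_\theta^i(v)$ have linear growth uniformly in $M$. Then \eqref{growth} follows from Lemma \ref{conv} and Proposition \ref{noise}.

Now let $r=0$. Fix $i$, keep the same $a$ and $c$, and put $\beta(t)=(-1)^i(p(t\wedge\theta)-p_0)$. This process is adapted, Lipschitz, and $C^1$ on $(0,\theta)$. For $x\in\R$ let
\[
X(t,x)=\int_0^t\!\int_D\Gamma(t-s,x-y-\beta(s))\,c(s,y)\,W^i(\dd y,\dd s).
\]
Translating $c(s,\cdot)$ by $\beta(s)$ does not change its $L^8$ norm. So the proof of Proposition \ref{noise}, on $\R$ and without reflections, shows that $X$ has a continuous version, and that $X_t^*=\sup_{[0,t]\times\R}|X|$ satisfies $\E(X_t^*)^8\le C_T\,\E\|c\|_{8,t}^8$. The constant does not depend on $\beta$.

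Let $w(t,x)=X(t,x+\beta(t))$ and $\chi\in C_c^\infty(D)$. For a partition $(t_k)$ of $[0,t]$ put $\chi_k=\chi(\cdot-\beta(t_k))$. With brackets taken over $\R$,
\[
\langle w(t),\chi\rangle=\sum_k\langle X(t_{k+1})-X(t_k),\chi_k\rangle+\sum_k\langle X(t_{k+1}),\chi_{k+1}-\chi_k\rangle .
\]
Since $\chi_k$ is $\F_{t_k}$-measurable, the weak form of the equation for $X$ applies to each term of the first sum. Letting the mesh tend to zero gives
\[
\langle w(t),\chi\rangle=\int_0^t\langle w,\chi''-\beta'\chi'\rangle\,\dd s+\int_0^t\!\int_Dc\,\chi\,W^i(\dd y,\dd s).
\]
Subtracting this from \eqref{weak}, we find that $(L-\beta'\partial_x)(v^i-w)=a+\eta^i$ on $(0,\theta)\times D$, almost surely.

Extend $v^i$ by zero outside $D$ and set $u(s,x)=v^i(s,x-\beta(s))$. After this change of variable, $L(u-X)\le\|a\|_s$ on the open set $\{u>0,\ 0<s<\theta\}$. On $[0,t\wedge\theta]\times\R$ consider
\[
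F(s,x)=u(s,x)-X(s,x)-X_t^*-\|v_0^i\|_{\Cr}-\int_0^s\|a\|_{s'}\,\dd s' .
\]
This function is bounded and continuous, and $F(0,\cdot)\le0$. Where $F>0$ we have $u>0$, and so $LF\le0$. Lemma \ref{max} with $O=\R$ gives
\[
\|v^i\|_{t\wedge\theta}\le\|v_0^i\|_{\Cr}+2X_t^*+\int_0^t\|a\|_s\,\dd s .
\]
Taking eighth moments and using (I) and (II) proves \eqref{growth}.
\end{proof}

\appendix

\section{A Heat Kernel Estimate}

\begin{lem}\label{conv}
Let $g$ be measurable on $[0,\infty)\times D$, with either $\|g\|_T<\infty$ for all $T$ or $\|g\|_{8,T}<\infty$ for all $T$. Let $(k,\tilde g)$ be one of
\[
(\Gamma,g^o),\qquad(ne^{-nt}\Gamma,g^o),\qquad(t^{-4/5}\Gamma,g^o),\qquad(\partial_x\Gamma,g^e).
\]
Then $k*\tilde g\in\U$, and for $t\le T$,
\[
\|k*\tilde g\|_t^8\le C_{k,T}\min\Big\{\int_0^t\|g\|_s^8\,\dd s,\ \|g\|_{8,t}^8\Big\}.
\]
\end{lem}

\begin{proof}
Let $N(k)$ be the norm of $e^{(|r|+1)|x|}k$ in $L^{8/7}((0,T]\times\R)$. Each of the four kernels satisfies $|k(t,x)|\le Ct^{-4/5}\Gamma(2t,x)$ for $0<t\le T$. Therefore
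\[
N(k)^{8/7}\le C\int_0^Tt^{-32/35}\,t^{-1/14}\,\dd t=C\int_0^Tt^{-69/70}\,\dd t<\infty .
\]
For $x\ge0$ we have $e^{-rx}\le e^{|r||x-y|}e^{-r|y|}$, so H\"older's inequality gives
\begin{equation}\label{holder}
e^{-rx}|k*\tilde g(t,x)|\le N(k)\Big(\int_0^t\!\int_\R e^{-8|x-y|}\,\big|e^{-r|y|}\tilde g(s,y)\big|^8\,\dd y\,\dd s\Big)^{1/8}.
\end{equation}
The double integral is at most $C_T\int_0^t\|g\|_s^8\,\dd s$. It is also at most $C\|g\|_{8,t}^8$, because the sum of $e^{-8|x-y|}$ over all reflected images $y$ of a point of $D$ is uniformly bounded. This proves the estimate.

Next apply \eqref{holder} to $k(\cdot-s,\cdot-y)-k$, where $s\ge0$. Translation is continuous in the weighted space $L^{8/7}$, so
\[
\sup_{t\le T,\;x\in\bar D}e^{-rx}\,|k*\tilde g(t-s,x-y)-k*\tilde g(t,x)|\longrightarrow0\qquad\text{as }(s,y)\to0 .
\]
Together with the bound already proved, this shows that $(k*\tilde g)/\rho$ is uniformly continuous on $[0,T]\times\bar D$. Finally, $k*\tilde g$ vanishes at $t=0$, and it vanishes on $\partial D$ because it is odd about each endpoint of $D$.
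\end{proof}

\begin{thebibliography}{99}

\bibitem{DKZ} G. Da Prato, S. Kwapie\'n and J. Zabczyk. Regularity of solutions of linear stochastic equations in Hilbert spaces. \emph{Stochastics} 23 (1987), 1--23.

\bibitem{DZ} G. Da Prato and J. Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}. Cambridge University Press, 1992.

\bibitem{DMP} C. Donati-Martin and E. Pardoux. White noise driven SPDEs with reflection. \emph{Probab. Theory Related Fields} 95 (1993), 1--24.

\bibitem{EKPPQ} N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng and M. C. Quenez. Reflected solutions of backward SDE's, and related obstacle problems for PDE's. \emph{Ann. Probab.} 25 (1997), 702--737.

\bibitem{HK} B. Hambly and J. Kalsi. A reflected moving boundary problem driven by space-time white noise. arXiv:1805.10166, 2018.

\bibitem{HK2} B. Hambly and J. Kalsi. Stefan problems for reflected SPDEs driven by space-time white noise. arXiv:1806.04739, 2018.

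\bibitem{LX} J.-P. Lepeltier and M. Xu. Reflected backward stochastic differential equations with two RCLL barriers. \emph{ESAIM Probab. Stat.} 11 (2007), 3--22.

\bibitem{NP} D. Nualart and E. Pardoux. White noise driven quasilinear SPDEs with reflection. \emph{Probab. Theory Related Fields} 93 (1992), 77--89.

\bibitem{Otobe} Y. Otobe. Stochastic reaction diffusion equations on an infinite interval with reflection. \emph{Stoch. Stoch. Rep.} 74 (2002), 489--516.

\bibitem{PS} J. Palczewski and \L. Stettner. Stopping of functionals with discontinuity at the boundary of an open set. arXiv:1006.4283, 2010.

\bibitem{SZZ} S. Shang, J. Zhai and T. Zhang. Ergodicity of reflected stochastic reaction-diffusion equations driven by space-time white noise. arXiv:2606.30080, 2026.

\bibitem{Walsh} J. B. Walsh. An introduction to stochastic partial differential equations. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, Springer, 1986, 265--439.

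\bibitem{WZ} R. Wang and B. Zhang. Large deviation principle for reflected SPDE on infinite spatial domain. arXiv:2207.06697, 2022.

\bibitem{XZ} T. Xu and T. Zhang. White noise driven SPDEs with reflection: existence, uniqueness and large deviation principles. \emph{Stochastic Process. Appl.} 119 (2009), 3453--3470.

\end{thebibliography}

\end{document}
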